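\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm, booktabs}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\sM}{\mathsf M}
\newcommand{\sU}{\mathsf U}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sF}{\mathsf F}

\newtheorem{dfn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}

\title{Repeated Averages: When Is the Complete Graph Fastest?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the averaging process on a connected graph with $n$ nodes, each step picks a random edge and gives both endpoints the mean of their values. Movassagh, Szegedy and Wang proved that every graph needs at least $\frac{1-\epsilon}{2\log 2}n\log n-O(n)$ steps to come $\epsilon$-close to uniform in $L^1$. Yao and Zhang removed the factor $1-\epsilon$ from the leading term for regular graphs. We remove it for all graphs when $\epsilon\le 0.85$. For $\epsilon\le 0.8$ we also find the second-order term: the least mixing time over all graphs is $\frac n2\big(\log_2 n+(a_\epsilon+o(1))\sqrt{\log_2 n}\big)$ with $2\Phi(-a_\epsilon)=\epsilon$, as on the complete graph. Some restriction on $\epsilon$ is necessary. We show that there is an $\epsilon<1$ for which certain irregular graphs beat the complete graph by a constant factor. The lower bounds come from a sharp Gaussian inequality for additive functionals of reversible Markov chains.
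\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The Averaging Process}

Let $G$ be a connected graph with $n$ nodes, and let $v(0)\in\bR^n$ assign a value to each node. To obtain $v(t+1)$ from $v(t)$, draw a uniform edge $(i,j)$ and set coordinates $i$ and $j$ to $(v_i(t)+v_j(t))/2$. The process tends to the constant vector $\bar v$ whose coordinates have the same sum as those of $v(0)$.

\begin{dfn}[$L^1$ mixing time]
For $0<\epsilon<2$ put
\[
T_G(t)=\max_{\lVert v(0)\rVert_1=1}\bE\lVert v(t)-\bar v\rVert_1,\qquad
t_{\epsilon,1}(G)=\min\{t\in\mathbb N: T_G(t)\le\epsilon\}.
\]
Let $t^*_\epsilon(n)$ be the minimum of $t_{\epsilon,1}(G)$ over connected graphs with $n$ nodes.
\end{dfn}

The function $T_G$ is non-increasing and at most $2$. By convexity the maximum is attained at a standard basis vector $e_x$ \cite[Theorem 2]{MSW}.

Write $\Phi$ for the standard normal distribution function. Chatterjee, Diaconis, Sly and Zhang \cite[Theorem 1.2]{CDSZ} proved that for every $a\in\bR$,
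\begin{equation}\label{eq:Kn}
T_{K_n}\Big(\Big\lfloor \tfrac n2\big(\log_2 n+a\sqrt{\log_2 n}\big)\Big\rfloor\Big)\longrightarrow 2\Phi(-a).
\end{equation}
The main theorem of Movassagh, Szegedy and Wang \cite[Theorem 1]{MSW} is
\begin{equation}\label{eq:MSW}
t^*_\epsilon(n)\ge (1-\epsilon)\,\tfrac n2\log_2 n-O(n).
\end{equation}
So $K_n$ is optimal in the limit $\epsilon\to0$. We ask whether it is optimal at a fixed $\epsilon$.

\subsection{Main results}

\begin{thm}[The complete graph is fastest to second order]\label{thm:main}
Fix $0<\epsilon\le 4/5$, and define $a_\epsilon>0$ by $2\Phi(-a_\epsilon)=\epsilon$. Uniformly over connected graphs $G$ with $n$ nodes,
\[
t_{\epsilon,1}(G)\ \ge\ \frac{n\log n}{2\log 2}+\big(a_\epsilon-o(1)\big)\,\frac n2\sqrt{\log_2 n}.
\]
Both terms are sharp: $t^*_\epsilon(n)=t_{\epsilon,1}(K_n)-o(n\sqrt{\log n})$.
\end{thm}

The range includes $\epsilon=1/2$, which is the customary total variation threshold $1/4$. There the leading term is twice that of \eqref{eq:MSW}.

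One might expect $K_n$ to be optimal for every $\epsilon$, or at least for every $\epsilon<1$. This is false, already at first order. Define the non-increasing function
\[
c(\epsilon)=\liminf_{n\to\infty}\frac{t^*_\epsilon(n)}{\frac n2\log_2 n}.
\]
By \eqref{eq:Kn} and \eqref{eq:MSW} we have $1-\epsilon\le c(\epsilon)\le1$.

\begin{thm}[The leading constant]\label{thm:const}
\leavevmode
\begin{enumerate}
\item[(a)] $c(\epsilon)=1$ for all $\epsilon\le 0.85$.
\item[(b)] There is an $\epsilon_1<1$ such that $c(\epsilon)<1$ for all $\epsilon\ge\epsilon_1$.
\item[(c)] There is an absolute constant $C$ such that $\frac12(2-\epsilon)\le c(\epsilon)\le C(2-\epsilon)$ for all $\epsilon\in(0,2)$.
\end{enumerate}
\end{thm}

\begin{table}[htbp]
\begin{center}
\begin{tabular}{c|c|c|c}
\toprule
{\bf Range of $\epsilon$} & $(0,0.8]$ & $(0.8,0.85]$ & $[\epsilon_1,2)$\\
\midrule
{\bf Is $K_n$ optimal?} & yes, to second order & yes, to first order & no\\
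\bottomrule
\end{tabular}
\caption{The complete graph compared with all connected graphs on $n$ nodes.}
\end{center}
\end{table}

The main tool is an inequality for reversible chains. It makes no assumption on the spectral gap or on the size of the observable. Define $a_0>0$ by
\[
\Phi(-a_0)=\frac12-\frac1{4\sqrt{2\pi}}=0.4002\ldots
\]

\begin{thm}\label{thm:chain}
Let $X$ be a continuous-time Markov chain on a finite set $S$, reversible for a positive probability vector $\pi$. Let $g:S\to\bR$ have mean zero under $\pi$, put $A_t=\int_0^t g(X_u)\,du$, and let $W$ be an independent standard Brownian motion. For every $t>0$:
\begin{enumerate}
\item[(a)] $\max_x\bP_x(A_t+W_t\ge a\sqrt t)\ge\Phi(-a)$ for all $a\ge a_0$.
\item[(b)] $\max_x\bP_x(A_t\ge0)\ge\frac12-\frac3{16\sqrt{2\pi}}>0.425$.
\end{enumerate}
\end{thm}

Part (a) is an equality when $g=0$. The constant in (b) cannot be raised to $1/2$, and the example showing this is the source of Theorem \ref{thm:const}(b).

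\subsection{Open problems}

We do not determine the threshold $\sup\{\epsilon:c(\epsilon)=1\}$. Theorem \ref{thm:const} places it in $[0.85,1)$. What is its value, and does Theorem \ref{thm:main} hold for all smaller $\epsilon$? Our proof gives no rate for the $o(1)$ in Theorem \ref{thm:main}. Is $t_\epsilon^*(n)\ge t_{\epsilon,1}(K_n)-O(n)$ for small $\epsilon$?

\subsection{Organization}

Section \ref{sec:previous} discusses earlier work. Section \ref{sec:lower} proves Theorems \ref{thm:main} and \ref{thm:chain} and the lower bounds in Theorem \ref{thm:const}. Section \ref{sec:faster} constructs graphs that beat $K_n$. Technical proofs are collected in Section \ref{sec:proofs}.

\section{Motivation and previous work}\label{sec:previous}

The averaging process is a basic model of gossip and of local equilibration. The quantity $t^*_\epsilon(n)$ is the number of random pairwise exchanges needed when the network may be designed freely.

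Aldous and Lanoue \cite{AL} established $L^2$ contraction and the duality with a random walk. The proof of \eqref{eq:Kn} in \cite{CDSZ} counts how often a typical piece of mass has been halved, and then applies $L^2$ contraction to the pieces that have become small. We use both ideas. Caputo, Quattropani and Sau \cite{CQS} proved cutoff on the hypercube and on complete bipartite graphs, the latter at $\frac n2\log_2n$ steps. They also pointed out that the factor $1-\epsilon$ makes \eqref{eq:MSW} too weak for proving cutoff. The two conjectures of \cite{MSW} on orders of magnitude were disproved in \cite{CQS} and \cite{Gupta}.

The closest result to ours is due to Yao and Zhang \cite[Theorem 1.3]{YZ}. They prove that \emph{regular} graphs satisfy $t_{\epsilon,1}(G)\ge(1-o(1))\frac n2\log_2n$ for every $\epsilon\in(0,2)$. Theorem \ref{thm:const} shows that regularity can be dropped for $\epsilon\le0.85$ and cannot be dropped for $\epsilon\ge\epsilon_1$.

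On an irregular graph the rate of halving depends on where the mass is, so the starting node must be chosen with care. This was recognized in \cite{MSW}, where the augmented entropy function selects a node from which the \emph{expected} entropy grows slowly. We need to control a \emph{quantile} of the number of halvings. Theorem \ref{thm:chain} does this, and is in the spirit of Feige's inequality for independent sums \cite{Feige}. Its proof uses first-passage distributions, familiar from the Wiener--Hopf theory of Markov chains \cite{BRW}, and the Herglotz--Nevanlinna representation. Related analytic methods are used for L\'evy processes with completely monotone jumps \cite{Kw}.

\section{$L^1$ convergence: a sharp universal lower bound}\label{sec:lower}

\subsection{Counting the hits of a tagged particle}\label{subsec:tag}

Let $\bar d$ be the average degree and $r(x)=\deg(x)/\bar d$. We pass to continuous time by giving each edge a Poisson clock of rate $1/\bar d$, so that the total rate is $n/2$. Let $T^c_G(t)$ be the analogue of $T_G$. By monotonicity and Chebyshev's inequality, for $1\le t=O(\log n)$ and uniformly in $G$,
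\begin{equation}\label{eq:poisson}
T_G^c(t+1)-o(1)\ \le\ T_G(\lfloor nt/2\rfloor)\ \le\ T^c_G(t-1)+o(1).
\end{equation}

Start from $e_x$ and place a particle at $x$. A \emph{hit} is a ring of an edge incident to the particle. At each hit the particle moves to a uniformly chosen endpoint of that edge. Let $\zeta_t$ be its position and $N_t$ the number of hits up to time $t$. Given the clocks, the law of $\zeta_t$ is $v(t)$. The next lemma is the halving argument of \cite{CDSZ,YZ}.

\begin{lem}\label{lem:hits}
For all $t,k\ge0$ we have $T_G^c(t)\ge2\max_x\bP_x(N_t\le k)-2^{k+1}/n$.
\end{lem}

\begin{proof}
Given the clocks, a trajectory with $j$ hits has probability $2^{-j}$. So at most $2^k$ trajectories have $N_t\le k$. The set $I$ of their endpoints has mass at least $\bP_x(N_t\le k\mid\text{clocks})$, and $\lVert v(t)-\bar v\rVert_1\ge2\sum_{i\in I}(v_i(t)-1/n)$.
\end{proof}

Let $Y_j$ be the position after $j$ hits. This is the lazy simple random walk, and we write $P$ for its transition matrix. It is reversible for $r(x)/n$, and $1/r$ has mean $1$ under this measure. Hit number $i+1$ occurs at time
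\begin{equation}\label{eq:R}
R_i=\sum_{j=0}^i\frac{\xi_j}{r(Y_j)}=\Gamma_iQ_i,\qquad \Gamma_i=\sum_{j=0}^i\xi_j,
\end{equation}
where the $\xi_j$ are independent standard exponentials, independent of $Y$. The vector $(\xi_j/\Gamma_i)_{j\le i}$ is uniform on the simplex and independent of $\Gamma_i$. Hence $Q_i$ is independent of $\Gamma_i$.

On a regular graph $Q_i=1$, and the bound of Theorem \ref{thm:main} follows from the central limit theorem for $\Gamma_i$. In general $Q_i$ has mean $1$ at stationarity, but this mean can be due to rare visits to nodes of very small degree. We need a starting law that gives such visits enough weight.

\subsection{Choosing the initialization via records}\label{subsec:records}

In this subsection we work in the setting of Theorem \ref{thm:chain}. Let $\cL$ be the generator of $X$, put $B=A+W$, and write $\langle f,f'\rangle=\sum_x\pi(x)f(x)f'(x)$. Our test function is the bounded function
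\[
\Psi(y)=\int_0^y\Big(1+\frac u4\Big)e^{-u^2/2}\,du=\sqrt{\frac\pi2}\,\big(2\Phi(y)-1\big)+\frac14\big(1-e^{-y^2/2}\big).
\]

\begin{prop}\label{prop:key}
There is a probability measure $\pi^*$ on $S$ such that
\[
\bE_{\pi^*}\Psi(A_1)\ge0\qquad\text{and}\qquad\big|\bE_{\pi^*}\Psi(A_t/t)-\bE_{\pi^*}\Psi(A_1)\big|\le\omega(t).
\]
Here $\omega$ depends on neither the chain nor $g$, and $\omega(t)\to0$ as $t\to1$.
\end{prop}

The choice of $\Psi$ is explained by the next lemma, proved in Section \ref{subsec:elem}.

\begin{lem}\label{lem:point}
If $a\ge a_0$ and $\lambda=e^{a^2/2}$, then $\Phi(\lambda y-a)\ge\Phi(-a)+\Psi(y)/\sqrt{2\pi}$ for all $y\in\bR$.
\end{lem}

To prove the proposition, we first obtain exact identities at an exponential time. An integral representation then carries them to a fixed time.

For $w>0$ put $\alpha=w^2/2$, and let $\tau$ be an independent exponential time of rate $\alpha$. Let $\phi_t$ be the density of $W_t$. Define
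\[
K_wf(x)=\int_0^\infty e^{-\alpha t}\,\bE_x[f(X_t)\phi_t(A_t)]\,dt,\qquad
\sigma_w(x)=\bE_x\operatorname{sgn}B_\tau,\qquad
\rho_w=w^2\,\bE_\pi|B_\tau|,
\]
and the following quadratic form on $\bR^S\oplus\bR$:
\[
\cK_w[f,b]=\langle f,K_wf\rangle+2b\langle f,\sigma_w\rangle+b^2\rho_w .
\]

\begin{lem}[Integral representation]\label{lem:rep}
The operator $K_w$ is self-adjoint. There is a finite measure $\nu$ on $[0,\infty)$, with values in positive semidefinite forms on $\bR^S\oplus\bR$, such that for all $w>0$,
\[
\cK_w[f,b]=b^2w+\int\frac{w(1+s)}{w^2+s}\,\nu(ds)[f,b].
\]
\end{lem}

The proof is in Section \ref{subsec:rep}. In particular $K_w$ is positive semidefinite.

\begin{dfn}[Record density]
Let $H_y$ be the hitting time of $y$ by $B$. Define $\mu_w\ge0$ by
\[
\pi(x)\mu_w(x)=w^2\int_0^\infty\bP_\pi(H_y<\tau,\ X_{H_y}=x)\,dy .
\]
\end{dfn}

The integral is finite because $\sup_{t\le\tau}B_t$ has finite mean.

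\begin{lem}\label{lem:record}
We have $K_w\mu_w=\one+\sigma_w$, \ $\langle\mu_w,\one+\sigma_w\rangle=\rho_w$ \ and \ $\langle\mu_w,\sigma_w\rangle\ge0$. Consequently, for every $f\in\bR^S$,
\begin{equation}\label{eq:square}
\cK_w[f,1]+2\langle f,\one\rangle=\langle f+\mu_w,K_w(f+\mu_w)\rangle\ge0 .
\end{equation}
\end{lem}

\begin{proof}
We drop the index $w$. Let $K^yf(x)=\int_0^\infty e^{-\alpha t}\bE_x[f(X_t)\phi_t(y-A_t)]\,dt$. As a function of $y$, this is a bounded continuous density of the measure $\int_0^\infty e^{-\alpha t}\bE_x[f(X_t);B_t\in dy]\,dt$. For $y'>y>0$, the strong Markov property gives
\[
K^{y'}f(x)=\bE_x\big[e^{-\alpha H_y}K^{y'-y}f(X_{H_y})\big].
\]
Let $y'\downarrow y$, average over $x$ and integrate over $y$. We get
\[
\langle\mu,Kf\rangle=w^2\int_0^\infty\langle\one,K^yf\rangle\,dy=2\,\bE_\pi[f(X_\tau);B_\tau>0]=2\,\bE_\pi[f(X_0);B_\tau>0]=\langle f,\one+\sigma\rangle .
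\]
The third equality reverses $X$ on $[0,\tau]$, which preserves its law and the value of $A_\tau$. Thus $K\mu=\one+\sigma$. Next, since $\tau$ is memoryless and $\bE_\pi B_\tau=0$,
\[
\langle\mu,\one+\sigma\rangle=2w^2\int_0^\infty\bP_\pi(H_y<\tau,\ B_\tau>y)\,dy=2w^2\,\bE_\pi B_\tau^+=\rho .
\]
These two identities give \eqref{eq:square}. The same argument for $-B$ gives $\mu^-$ with $K\mu^-=\one-\sigma$ and $\langle\mu^-,K\mu^-\rangle=\rho$. By Cauchy--Schwarz,
\[
\langle\mu,\one-\sigma\rangle=\langle\mu,K\mu^-\rangle\le\rho=\langle\mu,\one+\sigma\rangle.\qedhere
\]
\end{proof}

From now on $\mu=\mu_1$, $\sigma=\sigma_1$ and $\ell=\langle\mu,\one\rangle$. We use four vectors of $\bR^S\oplus\bR$:
\[
\sM=(\mu,0),\qquad\sU=(\one,0),\qquad\sJ=(0,1),\qquad\sZ=\sJ-\sM .
\]
For vectors $\mathsf P,\mathsf Q$, possibly depending on $s$, we abbreviate $\int F(s)\,\nu(ds)(\mathsf P,\mathsf Q)$ to $\int F\,\mathsf P\mathsf Q$. The measure $\nu$ has a positive semidefinite density with respect to its trace. Hence any inequality between homogeneous quadratic expressions that holds for real numbers may be used under this integral sign.

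At $w=1$ the kernel in Lemma \ref{lem:rep} equals $1$. Therefore
\begin{equation}\label{eq:masses}
\int\sM\sJ=\langle\mu,\sigma\rangle\ge0,\qquad\int\sZ\sU=\langle\one,\sigma-K_1\mu\rangle=-1,\qquad\int\sZ^2=2\ell-1,
\end{equation}
where the last identity is \eqref{eq:square} with $f=-\mu$. As $w\to\infty$ we have $w\langle\one,K_w\one\rangle\to1$, because $|A_t|\le t\lVert g\rVert_\infty$. Monotone convergence gives
\begin{equation}\label{eq:U}
\int(1+s)\,\sU^2=1 .
\end{equation}

\begin{lem}\label{lem:excess}
For every $w>0$,
\[
\ell-1=\int\frac{s}{1+s}\,\sZ^2\ \ge\ \int\frac{s(1+s)}{w^2+s}\Big(\sU+\frac{w+1}{1+s}\sZ\Big)^2 .
\]
\end{lem}

\begin{proof}
Apply \eqref{eq:square} with $f=-\mu-(w-1)\one$:
\[
0\le2-w-2\ell+\int\frac{w(1+s)}{w^2+s}\big(\sZ-(w-1)\sU\big)^2 .
\]
Write the kernel as $\frac1w+\frac{w^2-1}{w}\cdot\frac s{w^2+s}$. By \eqref{eq:masses} and \eqref{eq:U},
\[
\int\big(\sZ-(w-1)\sU\big)^2=2(\ell-1)+w^2-(w-1)^2\int s\,\sU^2 .
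\]
The inequality thus becomes $\frac{w-1}w\,\Delta(w)\ge0$, where
\[
\Delta(w)=\int\Big[\frac{(w+1)s}{w^2+s}\big(\sZ-(w-1)\sU\big)^2-(w-1)s\,\sU^2\Big]-2(\ell-1).
\]
Since $\Delta$ is continuous, $\Delta(1)=0$. This is the claimed equality. Comparing coefficients shows that the square bracket equals
\[
\frac{(w+1)s}{1+s}\,\sZ^2-(w-1)\frac{s(1+s)}{w^2+s}\Big(\sU+\frac{w+1}{1+s}\sZ\Big)^2 .
\]
So $\Delta(w)$ is $w-1$ times the difference of the two sides of the claimed inequality. The inequality follows for $w\ne1$, and for $w=1$ by continuity.
\end{proof}

The passage to a fixed time involves two scalar functions:
\[
D(s)=\int_0^1e^{-s(1-y^2)/2}\,dy,\qquad h(s)=(1+s)D(s)-1 .
\]
The following bounds are proved in Section \ref{subsec:elem}.

\begin{lem}\label{lem:h}
For $s\ge0$,
\[
0\le h(s)\le\min\Big\{\frac{8s}{s^2+4s+11},\ \frac{12s}{(s+1)(s+9)}\Big\}.
\]
Moreover $sh(s)\to2$ as $s\to\infty$.
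\end{lem}

\begin{lem}\label{lem:time}
For $f\in\bR^S$, $\sF=(f,0)$ and $t>0$,
\begin{align}
\sqrt{\pi/2}\ \bE_\pi\big[f(X_0)\big(2\Phi(A_t/\sqrt t)-1\big)\big]&=\int\sqrt t\,\frac{1+s}{1+st}\big(1+h(st)\big)\,\sF\sJ,\label{eq:T1}\\
\bE_\pi\big[f(X_0)\,e^{-A_t^2/(2t)}\big]&=\int\frac{1+s}{1+st}\big(1-st\,h(st)\big)\,\sF\sU.\label{eq:T2}
\end{align}
\end{lem}

\begin{proof}
The function
\[
\psi_s(t)=(1+s)\int_0^t\frac{e^{-s(t-u)/2}}{\sqrt{2\pi u}}\,du=(1+s)\sqrt{2t/\pi}\,D(st)
\]
satisfies $\alpha\int_0^\infty e^{-\alpha t}\psi_s(t)\,dt=w(1+s)/(w^2+s)$. By Lemma \ref{lem:rep} and uniqueness of Laplace transforms,
\[
\bE_\pi[f(X_0)\operatorname{sgn}B_t]=\int\psi_s(t)\,\sF\sJ,\qquad
\int_0^t\bE_\pi[f(X_0)\phi_u(A_u)]\,du=\int\psi_s(t)\,\sF\sU .
\]
The first identity is \eqref{eq:T1}. Differentiating the second gives \eqref{eq:T2}, since $\sqrt{2\pi t}\,\psi_s'(t)=(1+s)(1-stD(st))$ is the kernel there. By Lemma \ref{lem:h} this kernel is bounded in $s$, locally uniformly in $t>0$, which justifies the differentiation.
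\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Take $\pi^*(x)=\pi(x)\big(\mu(x)+\frac14\big)/\big(\ell+\frac14\big)$. By Lemma \ref{lem:time} at $t=1$, and then by \eqref{eq:masses} and \eqref{eq:U},
\begin{align}
(\ell+\tfrac14)\,\bE_{\pi^*}\Psi(A_1)
&=\int(1+h)(\sM+\tfrac14\sU)\sJ+\tfrac14(\ell+\tfrac14)-\tfrac14\int(1-sh)(\sM+\tfrac14\sU)\sU\notag\\
&=\langle\mu,\sigma\rangle+\tfrac14(\ell-1)+\tfrac1{16}\int s\,\sU^2+\int h\,(\sM+\tfrac14\sU)(\sJ+\tfrac s4\sU)\notag\\
&\ge\tfrac14\Big[\ell-1+\tfrac14\int s\,\sU^2-\int h\,\big(\sZ+\tfrac{s-1}4\sU\big)^2\Big].\label{eq:bracket}
\end{align}
The last step uses $h\ge0$ and $xy\ge-(x-y)^2/4$. Now decompose
\[
\sZ+\frac{s-1}4\sU=\frac34\sZ+\frac{1+s}8\Big(\sU+\frac{2\sZ}{1+s}\Big)+\frac{s-3}8\sU .
\]
Since $\frac34(1+s)+\frac{(1+s)^2}{16}+\frac{(s-3)^2}{16}=\frac{s^2+4s+11}8$, Cauchy--Schwarz and Lemma \ref{lem:h} give
\[
\int h\Big(\sZ+\frac{s-1}4\sU\Big)^2\le\frac34\int\frac s{1+s}\sZ^2+\frac14\int s\Big(\sU+\frac{2\sZ}{1+s}\Big)^2+\frac14\int s\,\sU^2 .
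\]
By Lemma \ref{lem:excess} with $w=1$, the first two terms on the right add up to at most $\ell-1$. Hence \eqref{eq:bracket} is non-negative.

For the continuity statement, Lemma \ref{lem:h} shows that both kernels in Lemma \ref{lem:time} extend continuously to the compact set of $(t,s)\in[\frac12,2]\times[0,\infty]$. Also $\ell\ge1$, $\int\sU^2\le1$, and $\int\sJ^2\le\int\sM^2=\rho_1\le2\ell$. By Cauchy--Schwarz, the signed measures in Lemma \ref{lem:time} with $f=\mu+\frac14\one$ have total variation at most $3\ell$. So $\bE_{\pi^*}\Psi(A_t/\sqrt t)$ has a universal modulus of continuity at $t=1$. Finally, $\sup_y|\Psi(y/\sqrt t)-\Psi(y)|\to0$ as $t\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Replacing $(\cL,g)$ by $(t\cL,\sqrt t\,g)$, we may take $t=1$. For (a), apply Proposition \ref{prop:key} to $g/\lambda$. Lemma \ref{lem:point} gives $\bP_{\pi^*}(A_1+W_1\ge a)=\bE_{\pi^*}\Phi(A_1-a)\ge\Phi(-a)$.

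For (b), assume $g\ne0$. Lemma \ref{lem:h}, Lemma \ref{lem:excess} with $w=3$, the triangle inequality and \eqref{eq:U} give
\[
\int h\,\sZ^2\le\frac34\int\frac{s(1+s)}{9+s}\Big(\frac{4\sZ}{1+s}\Big)^2\le\frac34\big(\sqrt\ell+1\big)^2 .
\]
By \eqref{eq:T1}, \eqref{eq:masses} and $\sM\sJ\ge-\sZ^2/4$,
\[
\sqrt{\pi/2}\ \max_x\bE_x[2\Phi(A_1)-1]\ \ge\ \frac1\ell\int(1+h)\,\sM\sJ\ \ge\ -\frac3{16}\big(1+\ell^{-1/2}\big)^2 .
\]
Now multiply $g$ by a constant tending to infinity. Then $\ell\to\infty$, because $2\ell\ge\rho_1\ge\bE_\pi|A_\tau|$ for $\tau$ of rate $\frac12$. The limit of $\Phi(A_1)$ is at most the indicator of $\{A_1\ge0\}$, and (b) follows.
\end{proof}

\subsection{The lower bounds for graphs}

Throughout this subsection $k=\lfloor\log_2(n/\log n)\rfloor$, so that the error term in Lemma \ref{lem:hits} is $o(1)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\epsilon\le4/5$, we have $a_\epsilon>a_0$. Fix $a\in[a_0,a_\epsilon)$ and any sequence of connected graphs with $n\to\infty$. Let $t=k+(a+o(1))\sqrt k$. We claim that
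\begin{equation}\label{eq:goal}
\liminf_{n\to\infty}\ \max_x\bP_x(N_t\le k)\ge\Phi(-a).
\end{equation}
As $2\Phi(-a)>\epsilon$, the lower bound then follows from Lemma \ref{lem:hits} and \eqref{eq:poisson} by letting $a\uparrow a_\epsilon$. Sharpness follows from \eqref{eq:Kn}. In proving \eqref{eq:goal} we may pass to subsequences.

\smallskip\noindent\emph{Step 1: a Poisson number of hits.}
Let $\lambda=e^{a^2/2}$. Apply Proposition \ref{prop:key} with $\cL=k(P-I)$, $\pi=r/n$ and $g=\sqrt k\,(1/r-1)/\lambda$. With $Q_i$ as in \eqref{eq:R}, put
\[
F_i=\bE_{\pi^*}\Psi\big(\sqrt k\,(Q_i-1)/\lambda\big),
\]
and put $F_i=0$ for $i<0$. The chain $X$ makes steps of $P$ at the times of a Poisson process of rate $k$. Given that there are $i$ steps in $[0,u]$, the normalized spacings are uniform on the simplex. Therefore
\[
\bE_{\pi^*}\Psi(A_u/u)=\sum_i\bP\big(\mathrm{Poisson}(ku)=i\big)\,F_i .
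\]
Along a subsequence, the value at $u=1$ converges to some $F_*\ge0$. By Proposition \ref{prop:key}, the value at $u=1+z/\sqrt k$ has the same limit for every $z\in\bR$.

\smallskip\noindent\emph{Step 2: a fixed number of hits.}
The functions $y\mapsto F_{\lfloor k+y\sqrt k\rfloor}$ are uniformly bounded. Along a further subsequence they converge weak-$*$ in $L^\infty(\bR)$ to a function $F$. The local limit theorem for the Poisson law holds in $L^1$ by Scheff\'e's lemma, so $\int F(y)\phi_1(y-z)\,dy=F_*$ for all $z$. Thus the two-sided Laplace transform of $(F-F_*)\phi_1$ vanishes, and $F=F_*$ almost everywhere.

Fix $\eta>0$ and integrate over $y\in[-\eta,0]$. We find indices $i=i(n)\in[k-\eta\sqrt k-1,\,k]$ with $F_i\ge-o(1)$. By Lemma \ref{lem:point},
\begin{equation}\label{eq:Qi}
\bE_{\pi^*}\Phi\big(\sqrt k\,(Q_i-1)-a\big)\ge\Phi(-a)-o(1).
\end{equation}

\smallskip\noindent\emph{Step 3: the Gaussian factor.}
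For each fixed $y$, the central limit theorem gives
\[
\bP\big(\Gamma_i(1+y/\sqrt k)>t\big)\ge\Phi(y-a-\eta)-o(1).
\]
By monotonicity in $y$, this holds uniformly in $y$. Since $\Gamma_i$ is independent of $Q_i$, and $\Phi$ is $1$-Lipschitz, \eqref{eq:Qi} yields
\[
\bP_{\pi^*}(N_t\le k)=\bP_{\pi^*}(R_k>t)\ge\bP_{\pi^*}(\Gamma_iQ_i>t)\ge\Phi(-a)-\eta-o(1).
\]
As $\eta$ is arbitrary, \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}(a) and of the lower bound in (c)]
Fix $\theta\in(0,1)$ and let $t=\theta k$. The tagged particle $\zeta$ is reversible for the uniform measure, under which $r$ has mean $1$.

Apply Theorem \ref{thm:chain}(b) with $g=1-r$. From some node, the event $\int_0^tr(\zeta_u)\,du\le t$ has probability at least $0.4251$. We have $\int_0^{R_k}r(\zeta_u)\,du=\Gamma_k$ and $\bP(\Gamma_k>t)\to1$. So from that node $\bP(R_k>t)\ge0.4251-o(1)$. By Lemma \ref{lem:hits} and \eqref{eq:poisson}, $c(0.85)\ge\theta$. This proves (a).

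From a uniform start $\bE N_t=t$, so $\bP(N_t\le k)\ge1-\theta$. Hence $c(\epsilon)\ge\theta$ whenever $2(1-\theta)>\epsilon$.
\end{proof}

\section{Graphs that mix faster than the complete graph}\label{sec:faster}

\subsection{From a small chain to a large graph}

We replace each state of a fixed chain by a large block of nodes with a prescribed degree. The blocks are joined sparsely, so that mass moves between them on the time scale of mixing. The construction and its analysis are in Section \ref{subsec:blowup}.

\begin{prop}\label{prop:blowup}
Let $X$ be a chain with symmetric rates on a set $S$ of $q$ states. Let $r:S\to(0,\infty)$ have average $1$, and let $\theta>0$. Put
\[
p_{xy}=\bP_x\Big(X_\theta=y,\ \int_0^\theta r(X_u)\,du>1\Big),\qquad\delta=\max_x\sum_y\Big(\frac1q-p_{xy}\Big)^+ .
\]
Then $c(\epsilon)\le\theta$ for every $\epsilon\in(2\delta,2)$.
\end{prop}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:const}(c)]
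Let $X$ be the walk on a star with $q\ge2$ nodes, with rate $1$ across each edge. Put $r=q/2$ at the center, $r=q/(2q-2)$ at the leaves, and $\theta=4/q$. From any start, the walk reaches the center by time $1/q$ and stays there until time $\theta$ with probability at least $(1-e^{-1/q})e^{-4}\ge e^{-4}/(2q)$. On this event the integral of $r$ is at least $3/2$.

Thus $2\delta\le2-e^{-4}/q$, and $c(\epsilon)\le4/q$ whenever $2-\epsilon<e^{-4}/q$. Take the largest such $q$, and use $c(\epsilon)\le1$ if there is none.
\end{proof}

\subsection{Three blocks suffice for some $\epsilon<1$}

\begin{lem}\label{lem:three}
There are a three-state chain with symmetric rates, a function $g$ of average zero and a time $t>0$ such that, for all states $x$ and $y$,
\[
\bP_x(A_t>0)>\tfrac12\qquad\text{and}\qquad\bP_x(X_t=y,\ A_t>0)<\tfrac13 .
\]
\end{lem}

\begin{proof}
The states are $+$, $-$ and $0$. The rate between $+$ and $-$ is $\beta$, and all other rates are $1$. Put
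\[
g(\pm)=\pm\sqrt\beta-\eta/3,\qquad g(0)=2\eta/3 .
\]
We choose $t$ first, then a small $\eta>0$, then a large $\beta$.

Let $O_t$ be the time spent in $\{+,-\}$ up to $t$. The chain leaves this set at rate $1$ and enters it at rate $2$, whatever $\beta$ is. Solving the two-state Feynman--Kac equations gives
\[
\alpha\int_0^\infty e^{-\alpha t}\,\bE_\pm e^{-zO_t}\,dt=\frac{\psi}{\psi+z},\qquad\text{where }\psi=\frac{\alpha(\alpha+3)}{\alpha+2}.
\]
So at an exponential time of rate $\alpha$, the occupation time is exponential of rate $\psi$. Define $\chi(t)=\bE_\pm\big[(O_t-\frac23t)/\sqrt{O_t}\big]$. This is finite, since $O_t$ is at least the minimum of $t$ and a standard exponential. Its Laplace transform is
\[
\widehat\chi(\alpha)=\frac{\sqrt\pi}{2\alpha\sqrt\psi}+\frac23\,\frac d{d\alpha}\frac{\sqrt{\pi\psi}}\alpha=\frac{\sqrt\pi}6\,\frac{\sqrt\alpha}{(\alpha+2)^{3/2}(\alpha+3)^{1/2}} .
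\]
Thus $\widehat\chi'(\alpha)\to+\infty$ as $\alpha\downarrow0$. If $\chi$ were non-negative on $[1,\infty)$, we would have $\widehat\chi'(\alpha)\le\int_0^1t|\chi(t)|\,dt<\infty$. We may therefore fix $t\ge1$ with $\chi(t)<0$.

Condition on the time intervals spent in $\{+,-\}$. On each of them the sign flips at rate $\beta$. By the central limit theorem for this two-state chain, as $\beta\to\infty$ the pair $(A_t,X_t)$ converges in law to $(A^\infty,X^\infty)$, where
\[
A^\infty=\sqrt{O_t}\,Z-\eta\big(O_t-\tfrac23t\big).
\]
Here $Z$ is an independent standard normal, and $X^\infty$ is obtained from $X_t$ by replacing a non-zero state with an independent fair sign. The variable $A^\infty$ has no atom at $0$. So it suffices to prove the two strict inequalities for the limit.

We have
\[
\bP_x(A^\infty\le0)=\bE_x\Phi\big(\eta(O_t-\tfrac23t)/\sqrt{O_t}\big),
\]
where the integrand is $0$ if $O_t=0$. For $x=\pm$, dominated convergence shows that this equals $\frac12+\eta\chi(t)/\sqrt{2\pi}+o(\eta)$, which is below $\frac12$ for small $\eta$. For $x=0$ it is no larger, because $O_t$ is stochastically smaller and the integrand increases with $O_t$.

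Finally, as $\eta\downarrow0$,
\[
\bP_x(X^\infty=y,\ A^\infty>0)\longrightarrow\tfrac12\bP_x(X^\infty=y)+\tfrac12e^{-2t}\,\one\{x=y=0\}.
\]
The limit is at most $\frac14$ unless $x=y=0$. In that case it equals $\frac16+\frac13e^{-3t}+\frac12e^{-2t}$, which is below $\frac13$ for $t\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}(b)]
Take the chain of Lemma \ref{lem:three}. Both inequalities remain true with $\{A_t>\gamma\}$ in place of $\{A_t>0\}$, for some $\gamma>0$. Choose $b>0$ so small that $r=1+bg$ is positive, and let $t'=t+b\gamma$. Then $A_t>\gamma$ exactly when $\int_0^tr(X_u)\,du>t'$.

Multiply all rates by $t'$ and apply Proposition \ref{prop:blowup} with $\theta=t/t'<1$. Every $p_{xy}$ is below $\frac13$, so $\delta=1-\min_x\sum_yp_{xy}<\frac12$. Any $\epsilon_1\in(2\delta,1)$ has the required property.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:rep}}\label{subsec:rep}

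We use the Herglotz--Nevanlinna theorem \cite[Chapter II]{Don}, rotated to the right half-plane and symmetrized. Suppose that a function is holomorphic with non-negative real part on $\operatorname{Re}w>0$, and is real for $w>0$. Then it equals $\int_{[0,\infty]}\frac{w(1+s)}{w^2+s}\,\nu(ds)$ for a finite positive measure $\nu$, where the integrand is $w$ at $s=\infty$. Moreover, a finite signed measure is determined by this transform.

\paragraph{A Fourier formula.}
Extend $\langle\cdot,\cdot\rangle$ bilinearly to complex vectors. Put
\[
\cG=(\alpha-\cL-zg-z^2/2)^{-1},\qquad u_z=2g+z\one,
\]
where $g$ acts by multiplication in the first formula. By reversibility $\cG$ is symmetric for $\langle\cdot,\cdot\rangle$. Applying $\cG$ to the identity $\cG^{-1}\one=\alpha\one-\frac z2u_z$ gives
\begin{equation}\label{eq:G1}
\alpha\cG\one=\one+\tfrac z2\,\cG u_z .
\end{equation}
For $\alpha>0$ and $z\in i\bR$, the Feynman--Kac formula says that $\cG f(x)=\int_0^\infty e^{-\alpha t}\bE_x[e^{zB_t}f(X_t)]\,dt$. By \eqref{eq:G1}, symmetry and $\langle\one,u_z\rangle=z$,
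\[
\bE_xe^{zB_\tau}-1=\frac z2\,\cG u_z(x),\qquad
\bE_\pi e^{zB_\tau}-1=\frac z2\langle\cG\one,u_z\rangle=\frac{z^2}{4\alpha}\big(2+\langle u_z,\cG u_z\rangle\big).
\]
Below, integrals over lines are limits of integrals over segments symmetric about $0$, and $i\bR$ is oriented upwards. For real $y$,
\[
\phi_t(y)=\frac1{2\pi i}\int_{i\bR}e^{zy+tz^2/2}\,dz,\qquad
\operatorname{sgn}y=\frac1{\pi i}\int_{i\bR}\frac{e^{zy}-1}z\,dz,\qquad
|y|=\frac1{\pi i}\int_{i\bR}\frac{e^{zy}-1-zy}{z^2}\,dz .
\]
Taking expectations gives $K_w=\frac1{2\pi i}\int_{i\bR}\cG\,dz$, which is therefore self-adjoint, and
\begin{equation}\label{eq:contour}
\cK_w[f,b]=\frac1{2\pi i}\int_{i\bR}\Lambda(\alpha,z)\,dz,\qquad
\Lambda(\alpha,z)=\langle f+bu_z,\cG(f+bu_z)\rangle+2b^2 .
\end{equation}
As $z\to\infty$ we have $\cG=-2z^{-2}+4gz^{-3}+O(z^{-4})$. Hence $\Lambda=\gamma/z+O(z^{-2})$ for a constant $\gamma$, locally uniformly in $\alpha\in\mathbb C$.

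\paragraph{Rotating the contour.}
Suppose that $\alpha-\cL-zg-z^2/2$ has a non-zero null vector. Taking the Hermitian product with this vector gives
\[
\alpha+p=zp'+z^2/2\qquad\text{for some }p\ge0,\ p'\in\bR .
\]
This is impossible in each of the following cases.
\begin{enumerate}
\item $\operatorname{Re}\alpha>0$ and $z\in i\bR$. Compare real parts.
\item $\operatorname{Im}\alpha>0$ and $z\in\bR$. Compare imaginary parts.
\item $\alpha$ is in the open first quadrant, and $z\ne0$ is in the closed second or fourth quadrant. Here $(\alpha+p)/z-z/2$ has negative or positive imaginary part, respectively, so it cannot equal $p'$.
\end{enumerate}
By case 1, the right side of \eqref{eq:contour} is holomorphic on $\operatorname{Re}\alpha>0$. For $\alpha$ in the first quadrant, case 3 lets us rotate the contour counterclockwise by a right angle. The contributions of $\gamma/z$ on the two large arcs cancel, and we obtain
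\[
\cK_w[f,b]=\frac i{2\pi}\int_\bR\Lambda(\alpha,z)\,dz .
\]
By case 2, this expression is holomorphic on $\operatorname{Im}\alpha>0$. For real $z$ the vector $f+bu_z$ is real and $\cL+zg+z^2/2$ is self-adjoint, so $\operatorname{Im}\Lambda\le0$ when $\operatorname{Im}\alpha>0$. The continuation therefore has non-negative real part.

By reflection, $\cK_w[f,b]$ extends holomorphically to $\alpha\notin(-\infty,0]$, that is, to $\operatorname{Re}w>0$, with non-negative real part. We get a positive representing measure on $[0,\infty]$ for each $(f,b)$. By uniqueness it depends quadratically on $(f,b)$.

The atom at $\infty$ is $\lim_{w\to\infty}\cK_w[f,b]/w$. We have $|K_wf|\le\lVert f\rVert_\infty/w$ and $|\sigma_w|\le1$. Also $\rho_w=w+O(1)$, because $\bE|W_\tau|=1/w$ and $\bE_\pi|A_\tau|=O(w^{-2})$. So the atom is $b^2$. \qed

\subsection{Proofs of Lemmas \ref{lem:point} and \ref{lem:h}}\label{subsec:elem}

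\begin{proof}[Proof of Lemma \ref{lem:point}]
Let $b=\int_0^ae^{-u^2/2}\,du$. Then $\frac14\le b<a$. Since $\int_0^yue^{-u^2/2}\,du\ge0$ for all $y$, it suffices to show that
\[
\Theta(y)=\sqrt{2\pi}\,\big(\Phi(\lambda y-a)-\Phi(-a)\big)-\int_0^y(1+bu)e^{-u^2/2}\,du
\]
is non-negative. We have $\Theta(0)=0$, and the choice of $b$ gives $\Theta(\pm\infty)=0$. The choice of $\lambda$ gives
\[
\Theta'(y)=e^{-y^2/2}\big(e^{p(y)}-1-by\big),\qquad p(y)=a\lambda y-\tfrac12(\lambda^2-1)y^2 .
\]
The zeros of $\Theta'$ are those of $p(y)-\log(1+by)$ on $y>-1/b$. The third derivative of this function never vanishes, so there are at most three zeros. One is $y=0$, and by Rolle's theorem there is one on each side of $0$. A real zero of $\Theta$ other than $0$ would produce a fourth. Since $\Theta''(0)=a\lambda-b>0$, we conclude that $\Theta\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:h}]
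Let $\mathcal Du=2su'+(1+s)u=2\sqrt s\,e^{-s/2}\big(\sqrt s\,e^{s/2}u\big)'$. A smooth function $u$ on $[0,\infty)$ with $\mathcal Du\ge0$ is non-negative. We have
\[
\mathcal DD=\int_0^1(1+sy^2)e^{-s(1-y^2)/2}\,dy=1,\qquad\text{so}\qquad\mathcal D\frac h{1+s}=\frac{2s}{(1+s)^2}.
\]
Thus $h\ge0$. For a smooth positive function $p$,
\[
\mathcal D\,\frac{s/p-h}{1+s}=\frac s{(1+s)^2p}\Big[s^2+2s+3-2p-2s(1+s)\frac{p'}p\Big].
\]
For $p=(s^2+4s+11)/8$ and $p=(s+1)(s+9)/12$, the bracket equals
\[
\frac{(1+s)\big(s(3s^2-3s+5)+11\big)}{4(s^2+4s+11)}\qquad\text{and}\qquad\frac{5s(s-1)^2+(33s^2-98s+81)}{6(s+9)},
\]
respectively. Both are positive, since $3s^2-3s+5$ and $33s^2-98s+81$ have no real roots. So $h\le s/p$ in both cases. Finally,
\[
D(s)=\frac12\int_0^1e^{-su/2}(1-u)^{-1/2}\,du=s^{-1}+s^{-2}+O(s^{-3}),
\]
which gives $sh(s)\to2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:blowup}}\label{subsec:blowup}

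The analysis follows the two-stage scheme of \cite{CDSZ}.

\paragraph{The graph.}
Let $n=qm$ with $m\to\infty$, and now let $k=\lceil\log_2n\rceil$. Fix $\kappa>0$ with $\kappa\max r<1$. The node set is $S\times\mathbb Z_m$, and $|i-j|$ denotes cyclic distance. Let $\cL(x,y)$ be the rates of $X$. There are two kinds of edges:
\begin{itemize}
\item an \emph{inner} edge joins $(x,i)$ and $(x,j)$ when $0<|i-j|\le\kappa mr(x)/2$;
\item for $x\ne y$, a \emph{cross} edge joins $(x,i)$ and $(y,j)$ when $|i-j|\le\kappa m\cL(x,y)/k$.
\end{itemize}
For large $m$ this graph $G$ is connected, and $\bar d=(\kappa+o(1))m$. The block of the tagged particle is a Markov chain with rates $(\cL(x,y)+o(1))/k$. So its trajectory up to time $t=\theta k$, with time divided by $k$, converges in total variation to $(X_u)_{u\le\theta}$. Given this trajectory, the number of inner hits is Poisson with mean $(1+o(1))k\int_0^\theta r$.

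\paragraph{Fragmentation.}
Start from any node of block $x$. Let $\mathcal E$ be the event that the rescaled trajectory has $\int_0^\theta r>1$ and that $N_t\ge k$. By the above, dropping the second condition changes $\mathcal E$ by an event of probability $o(1)$. For each node $i$ define
\[
u_i=\bP(\zeta_t=i,\ \mathcal E\mid\text{clocks})\le v_i(t),
\]
and let $U_y$ be the sum of the $u_i$ over block $y$. Then $\bE U_y\to p_{xy}$.

Consider two tagged particles that are independent given the clocks. While they are together, each hit separates them with probability $1/2$. While they are apart, they move as independent particles except for transitions along an edge joining them. Such an edge rings at rate at most $1/\bar d$, and the particles can meet again only at such a ring. Hence
\begin{equation}\label{eq:L2}
\bE\lVert u\rVert_2^2\le\bP(\text{the particles coincide at time }t,\ N_t\ge k)\le2^{-k}+t/\bar d=O(k/n).
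\end{equation}
With probability $1-o(1)$, the particles separate before time $\sqrt k$ and neither changes block before that time. After separation they can be coupled with independent particles up to time $t$, with failure probability $O(t/\bar d)$. So their rescaled block trajectories converge in total variation to two independent copies of $X$. It follows that $\bE U_y^2\to p_{xy}^2$, and therefore $U_y\to p_{xy}$ in $L^2$.

\paragraph{Smoothing.}
Run the clocks for a further time $\sqrt k$. Let $u'$ be the result of applying all these averages to $u$, and let $u''$ be the result of applying only the inner ones. Then $u'\le v(t+\sqrt k)$ coordinatewise.

An inner average does not increase $\lVert u'-u''\rVert_1$. A cross average on $(i,j)$ increases it by at most the current value of $u''_i+u''_j$. Each node sees cross averages at rate $O(1/k)$, so $\bE\lVert u'-u''\rVert_1=O(k^{-1/2})$.

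The inner graph of a block is a circulant whose radius $R$ is asymptotic to a constant multiple of $m$. Its non-zero Laplacian eigenvalues are
\[
2\sum_{i=1}^R\Big(1-\cos\frac{2\pi ij}m\Big)\ge2R-\frac m{2j},\qquad1\le j\le m/2 .
\]
They are at least $R$ when $j\ge m/(2R)$. For each of the boundedly many other $j$, the eigenvalue divided by $m$ is a Riemann sum with a positive limit. So the spectral gap is at least a constant multiple of $\bar d$.

Let $\bar u$ be the vector equal to $U_y/m$ on block $y$. An inner average on $(i,j)$ lowers $\lVert u''-\bar u\rVert_2^2$ by $(u''_i-u''_j)^2/2$. With the gap bound and \eqref{eq:L2}, this gives, for some constant $\gamma>0$,
\[
\big(\bE\lVert u''-\bar u\rVert_1\big)^2\le n\,e^{-\gamma\sqrt k}\,\bE\lVert u\rVert_2^2=o(1).
\]
Altogether,
\[
\bE\lVert v(t+\sqrt k)-\bar v\rVert_1\le2\,\bE\sum_i\Big(\frac1n-u'_i\Big)^+\le2\,\bE\sum_y\Big(\frac1q-U_y\Big)^++o(1)\le2\delta+o(1),
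\]
uniformly in the starting node. By \eqref{eq:poisson}, $t_{\epsilon,1}(G)\le(\theta+o(1))\frac n2\log_2n$ for every $\epsilon>2\delta$. \qed

\end{document}
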